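\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,dsfont,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\newcommand{\K}{\mathds{k}}
\newcommand{\Z}{\mathds{Z}}
\newcommand{\BN}{\mathcal{B}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\ot}{\otimes}
\newcommand{\GYD}{{}^{\Gamma}_{\Gamma}\mathcal{YD}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ad}{\operatorname{ad}}

\begin{document}
\title[Hopf algebras over basic Hopf algebras]
{Finite-dimensional Hopf algebras over basic Hopf algebras with abelian character group}
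\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over an algebraically closed field of characteristic zero, we determine the
finite-dimensional Hopf algebras whose Hopf coradical is basic with abelian group of
characters, together with the isomorphisms between them. Each is a Drinfeld twist of a
pointed Hopf algebra and a cocycle deformation of the graded Hopf algebra of its standard
filtration. This answers the lifting question of Andruskiewitsch and Angiono for abelian
groups. Over the smallest non-pointed basic Hopf algebra there are exactly $21$ such Hopf
algebras besides the bosonizations of exterior algebras.
\end{abstract}
\maketitle

\section{Introduction}
Throughout, the base field $\K$ is algebraically closed of characteristic zero. The
\emph{Hopf coradical} $A_{[0]}$ of a finite-dimensional Hopf algebra $A$ is the subalgebra
generated by the coradical $A_0$, and $A$ is a Hopf algebra \emph{over} $L$ if
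$A_{[0]}\cong L$. The wedge powers of $A_{[0]}$ form the standard filtration of
Andruskiewitsch and Cuadra \cite{AC}, whose graded Hopf algebra is a bosonization
$\gr A\cong R\sharp L$. Their generalized lifting method asks for the possible $L$, then
for the possible diagrams $R$, and finally for the \emph{liftings}, that is, all $A$ with
$\gr A\cong R\sharp L$.

Garc\'ia and Giraldi \cite{GG} began this program with the $8$-dimensional non-pointed
basic Hopf algebra $\cK$. Xiong \cite[Theorem B]{X} listed the Hopf algebras over $\cK$
with strictly graded diagram. That list leaves one defining relation undetermined and does
not decide which members of a family are isomorphic. Andruskiewitsch and Angiono
\cite[Theorem 1.3]{AA} then settled the second step for every basic $L$ with abelian group
of characters: $R$ is the Nichols algebra of a semisimple Yetter-Drinfeld module, and it is
governed by a Nichols algebra of diagonal type. They posed the third step as
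\cite[Question 3]{AA}. As far as we know, it has been treated only for particular $L$; see
\cite{HX,X2,X3}, and \cite{XH} for the dual Radford algebras of dimension $4p$. A criterion
for such a basic $L$ to be generated by its coradical was found recently by Xiong and Hu
\cite{XH2}.

Here we carry out the third step for all $L$ covered by \cite[Theorem 1.3]{AA}. Let $\Gamma$
be a finite abelian group and let $W=V\oplus U\in\GYD$ have a finite-dimensional Nichols
algebra. Each defining relation $r$ of $\BN(W)$ has a degree $g_r\in\Gamma$ and a character
$\chi_r\in\widehat\Gamma$. Angiono and Garc\'ia Iglesias \cite{AG} construct a pointed Hopf
algebra $\fu(\lambda)$ from a family of scalars $\lambda=(\lambda_r)$; see
subsection \ref{subsecPointed}, where a normalization is also fixed. Put
\[
\cR_V(W)=\{\lambda\mid \lambda_r=0\text{ if }\chi_r\neq\epsilon,\text{ or }g_r=1,
\text{ or }r\in T(V)\}.
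\]

\begin{mainthm}\label{thmA}
Let $L$ be a finite-dimensional basic Hopf algebra which is generated by its coradical and
has abelian group of characters. Then $L$ can be written as $H^J$, where
$H=\BN(V)\sharp\K\Gamma$ with $\Gamma$ abelian and $J$ is a twist of $H$ fixed by all Hopf
automorphisms of $L$. For any such presentation the following hold.
\begin{enumerate}
\item The finite-dimensional Hopf algebras over $L$ are, up to isomorphism, exactly
\[
\fA(U,\lambda):=\fu(\lambda)^J,\qquad U\in\GYD,\quad \dim\BN(V\oplus U)<\infty,\quad
\lambda\in\cR_V(V\oplus U).
\]
\item The Hopf isomorphisms $\fA(U,\lambda)\to\fA(U',\lambda')$ are exactly the Hopf
isomorphisms $\fu(\lambda)\to\fu(\lambda')$ that preserve $H$ and fix $J$. Each is induced
by an automorphism of $\Gamma$ and a linear isomorphism $V\oplus U\to V\oplus U'$
preserving $V$.
\item $\gr\fA(U,\lambda)\cong\fA(U,0)$, and $\fA(U,\lambda)$ is basic if and only if
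$\lambda=0$.
\end{enumerate}
\end{mainthm}

The admissible $U$ are read off from Heckenberger's list \cite{H09}. Thus the answer is as
explicit as in the pointed case, where the relations of $\fu(\lambda)$ are produced by a
recursion.

In \cite{AA}, the fact that $L^*$ is a cocycle deformation of its graded Hopf algebra is
used to transport Yetter-Drinfeld modules. We regard the cocycle as a twist of $L$, hence
of every Hopf algebra containing $L$, and undo it on $A$ itself. For twists of a semisimple
coradical, this way of transporting liftings is due to Andruskiewitsch, Galindo and
M\"uller \cite{AGM}. In our situation the twist changes the coradical, but it preserves the
wedge powers of $L$, and that is enough. The same idea extends \cite[Corollary 1.2]{AG}
beyond the dual Chevalley property.

\begin{mainthm}\label{thmB}
Let $A$ be a finite-dimensional Hopf algebra such that $A_{[0]}$ is basic with abelian group
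of characters. Then $A$ is a Drinfeld twist of a pointed Hopf algebra and a cocycle
deformation of $\gr A$.
\end{mainthm}

Finally we return to $\cK$. Here $\Gamma=\langle a\rangle\cong\Z_4$. Fix a primitive fourth
root of unity $\xi$, and let $W_{s,t}\in\GYD$ be the one-dimensional object of degree $a^s$
on which $a$ acts by $\xi^t$. Then $V=W_{2,3}$, and $J$ is given in Lemma \ref{lemK}.

\begin{mainthm}\label{thmC}
Every finite-dimensional Hopf algebra over $\cK$ is isomorphic to $P^J$ for exactly one $P$
in the following table, where $m,n\geq0$, $j\in\{1,3\}$ and
$\mu,\nu,\mu_1,\mu_3\in\{0,1\}$. The last three rows are presented in
Definition \ref{defP}.
\begin{center}
\begin{tabular}{|c|c|c|c|}\hline
$U$ & $P$ & $\dim P$ & classes\\\hline
$W_{2,1}^{\oplus m}\oplus W_{2,3}^{\oplus n}$ & $\bigwedge(V\oplus U)\sharp\K\Gamma$
 & $2^{m+n+3}$ & one for each $(m,n)$\\\hline
$W_{j,3}$ & $\BN(V\oplus U)\sharp\K\Gamma$ & $64$ & $2$\\\hline
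$W_{j,3}\oplus W_{2,3}$, \ $W_{1,3}\oplus W_{3,3}$ & $\BN(V\oplus U)\sharp\K\Gamma$
 & $1024$ & $3$\\\hline
$W_{j,2}$ & $P_j(\mu)$ & $64$ & $4$\\\hline
$W_{j,2}\oplus W_{2,1}$ & $P_j(\mu,\nu)$ & $1024$ & $8$\\\hline
$W_{1,2}\oplus W_{3,2}$ & $P_{1,3}(\mu_1,\mu_3)$ & $1024$ & $4$\\\hline
\end{tabular}
\end{center}
\end{mainthm}

The six rows correspond to the cases of \cite[Theorem B]{X}. What is new is the reduction to
isomorphism classes and the fifth row. For that row we supply the missing relation, prove
existence for all parameters, and correct another relation of \cite{X}; see
Remark \ref{rmkX}.

Section \ref{secPre} collects the results that we quote. Section \ref{secTwist} contains three
general facts about twists. Theorems \ref{thmA} and \ref{thmB} are proved in
section \ref{secL}, and Theorem \ref{thmC} in section \ref{secK}.

\section{Preliminaries}\label{secPre}
\subsection*{Conventions}
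We use Sweedler's notation, and follow \cite{AS} for Nichols algebras and bosonizations. An
algebra is \emph{basic} if its simple modules are one-dimensional. For a linear map $\phi$
and a $2$-tensor $J$ we abbreviate $(\phi\ot\phi)(J)$ to $\phi(J)$. We use freely that a
finite-dimensional Hopf algebra over $\K$ has no non-zero primitive elements.

\subsection{Twists and cocycles}
A \emph{twist} of a Hopf algebra $H$ is an invertible $J\in H\ot H$ with
$(\epsilon\ot\id)(J)=1=(\id\ot\epsilon)(J)$ and
\begin{equation}\label{eqTwist}
(J\ot1)(\Delta\ot\id)(J)=(1\ot J)(\id\ot\Delta)(J).
\end{equation}
The Hopf algebra $H^J$ is the algebra $H$ with coproduct $\Delta^J=J\Delta(-)J^{-1}$. The
element $J^{-1}$ is a twist of $H^J$. If $F$ is a twist of $H^J$, then $FJ$ is a twist of $H$
and $(H^J)^F=H^{FJ}$.

Dually, a Hopf $2$-cocycle $\sigma$ on $P$ gives the \emph{cocycle deformation} $P_\sigma$,
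which is the coalgebra $P$ with product
$\sigma(x_{(1)},y_{(1)})x_{(2)}y_{(2)}\sigma^{-1}(x_{(3)},y_{(3)})$. The product
$\sigma(x_{(1)},y_{(1)})x_{(2)}y_{(2)}$ defines a $(P_\sigma,P)$-biGalois object
${}_\sigma P$, with both coactions given by $\Delta$. Conversely, two finite-dimensional Hopf
algebras that admit a biGalois object are cocycle deformations of each other \cite{S}.

\subsection{The filtration defined by a Hopf subalgebra}
For a Hopf subalgebra $H$ of a finite-dimensional Hopf algebra $P$, put
\[
\mathcal F_0=H,\qquad \mathcal F_{n+1}=\Delta^{-1}(\mathcal F_n\ot P+P\ot H).
\]
Equivalently, $\mathcal F_n$ is the annihilator of the ideal $(H^\perp)^{n+1}$ of $P^*$.
So the filtration is exhaustive if and only if $P_0\subseteq H$. It is then a Hopf algebra
filtration, as in \cite{AC}, and we write $\gr_HP$ for its graded Hopf algebra. For
$H=P_{[0]}$ this is $\gr P$.

\subsection{Pointed Hopf algebras over abelian groups}\label{subsecPointed}
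Let $\Gamma$ be a finite abelian group. In a Hopf algebra containing $\K\Gamma$, an element
$w$ has \emph{type} $(g,\chi)\in\Gamma\times\widehat\Gamma$ if $\Delta(w)=w\ot1+g\ot w$ and
$\gamma w\gamma^{-1}=\chi(\gamma)w$ for all $\gamma\in\Gamma$.

\begin{thm}[{\cite[Lemma 5.1]{AS}, \cite[Theorem 2]{An}, \cite[Corollary 1.2]{AG}}]
\label{thmPointed}
Let $P$ be a finite-dimensional pointed Hopf algebra with group $\Gamma$. The elements of
type $(g,\epsilon)$ are the multiples of $1-g$. The elements of the types $(g,\chi)$ with
$\chi\neq\epsilon$ span an object $W(P)\in\GYD$, which together with $\Gamma$ generates $P$.
Moreover $\gr P\cong\BN(W(P))\sharp\K\Gamma$, and $P$ is a cocycle deformation of $\gr P$.
\end{thm}

Fix $W=V\oplus U\in\GYD$ with $\dim\BN(W)<\infty$. Choose a basis $x_1,\dots,x_\theta$
adapted to this decomposition, with $x_i$ of type $(g_i,\chi_i)$ in
$\mathcal T=T(W)\sharp\K\Gamma$. Let $\G$ be the set of defining relations of $\BN(W)$ from
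\cite{An}, as used in \cite{AG}. They are $\Z^\theta$-homogeneous, so $\G\cap T(V)$ defines
$\BN(V)$. Choose a stratification $\G=\G_0\sqcup\dots\sqcup\G_\ell$ as in \cite{AG}: each
$r\in\G_k$ has type $(g_r,\chi_r)$ in $\mathcal H_k=\mathcal T/(\G_0,\dots,\G_{k-1})$.

Let $\lambda\in\K^{\G}$ satisfy $\lambda_r=0$ whenever $\chi_r\neq\epsilon$. The construction
of \cite{AAG,AG}, reviewed in \cite[\S3]{AG2}, starts from $\fu_0=\mathcal C_0=\mathcal T$.
At step $k$ one has a quotient Hopf algebra $\fu_k$ of $\mathcal T$ and a quotient algebra
$\mathcal C_k$ of $\mathcal T$. The latter is a $(\fu_k,\mathcal H_k)$-bicleft object with
coactions $\delta,\rho$ induced by $\Delta$, and it has a $\Gamma$-equivariant section
$\gamma_k:\mathcal H_k\to\mathcal C_k$. For $r\in\G_k$, the formula
$\delta(\gamma_k(r))=\widetilde r\ot1+g_r\ot\gamma_k(r)$ defines $\widetilde r\in\fu_k$, and
\[
\mathcal C_{k+1}=\mathcal C_k/(\gamma_k(r)-\lambda_r)_{r\in\G_k},\qquad
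\fu_{k+1}=\fu_k/(\widetilde r-\lambda_r(1-g_r))_{r\in\G_k}.
\]
The element $\widetilde r$ has type $(g_r,\chi_r)$. Like $\fu_k$, it depends only on the
parameters of the earlier strata. Put $\fu(\lambda)=\fu_{\ell+1}$.

\begin{thm}\label{thmAG}
\begin{enumerate}
\item \cite{AG} For each such $\lambda$, the Hopf algebra $\fu(\lambda)$ is
finite-dimensional and pointed with group $\Gamma$, and $W(\fu(\lambda))=W$.
\item \cite[\S6]{AKM} $(g_r,\chi_r)\neq(g_i,\chi_i)$ for all $r\in\G$ and
$1\leq i\leq\theta$.
\end{enumerate}
\end{thm}

We normalize the parameters so that the following holds.
\begin{itemize}
\item[(N)] $\gamma_k(r)=r$ and $\widetilde r=r$ if all parameters of the earlier strata
vanish. The same is true if $r\in T(V)$ and $\lambda_s=0$ for all $s\in T(V)$ in the earlier
strata.
\end{itemize}
This can be arranged by induction on $k$. In either case the earlier relations $s$ in
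question vanish in $\mathcal H_k$, $\mathcal C_k$ and $\fu_k$, and $r$ is skew-primitive
modulo these $s$ (by homogeneity, in the second case). So both coactions send
$r\in\mathcal C_k$ to $r\ot1+g_r\ot r$. Then $\gamma_k(r)-r$ is $\rho$-coinvariant, hence a
scalar, and this scalar is zero if $\chi_r\neq\epsilon$. We subtract it from both
$\gamma_k(r)$ and $\lambda_r$, which changes neither quotient.

Let $\cR(W)$ be the space of all $\lambda$ with $\lambda_r=0$ if $\chi_r\neq\epsilon$ or
$g_r=1$. By (N), $\fu(0)=\BN(W)\sharp\K\Gamma$. Part (1) below is the exhaustion argument of
\cite{AAG}, in a form that keeps track of the generators.

\begin{lem}\label{lemParam}
Let $P$ be a finite-dimensional pointed Hopf algebra with group $\Gamma$ and $W(P)=W$.
\begin{enumerate}
\item The natural map $\mathcal T\to P$ induces an isomorphism $\fu(\lambda)\cong P$ for a
unique $\lambda\in\cR(W)$.
\item The relations of $\BN(V)$ hold in $P$ if and only if $\lambda\in\cR_V(W)$. In that
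case $\BN(V)\sharp\K\Gamma$ is a Hopf subalgebra of $P$.
\item If $\lambda\neq0$, then $r=\lambda_r(1-g_r)\neq0$ in $P$ for some $r\in\G$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Suppose that the map factors through $\fu_k$, and let $r\in\G_k$. The image of
$\widetilde r$ has type $(g_r,\chi_r)$. By Theorems \ref{thmPointed} and \ref{thmAG}(2) it is
a multiple of $1-g_r$, and it is zero if $\chi_r\neq\epsilon$. This determines $\lambda_r$,
and the map factors through $\fu_{k+1}$. The resulting surjection $\fu(\lambda)\to P$ is
bijective because the dimensions agree.

(2) By (N) and induction on the strata, the elements of $\G\cap T(V)$ vanish in $P$ exactly
when their parameters do. The resulting map $\BN(V)\sharp\K\Gamma\to P$ is injective on the
first term of the coradical filtration, hence injective.

(3) Take $r$ with $\lambda_r\neq0$ in the first possible stratum, and apply (N).
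\end{proof}

\section{Twists supported on a Hopf subalgebra}\label{secTwist}
In the first two subsections, $H$ is any Hopf subalgebra of a finite-dimensional Hopf algebra
$P$, and $J$ is a twist of $H$. Then $J$ is also a twist of $P$, and $H^J$ is a Hopf
subalgebra of $P^J$.

\subsection{Twists and filtrations}
\begin{pro}\label{proFilt}
The filtration of $P$ defined by $H$ equals the filtration of $P^J$ defined by $H^J$. Hence
$P_0\subseteq H$ if and only if $(P^J)_0\subseteq H^J$, and in that case
$\gr_{H^J}(P^J)=(\gr_HP)^J$.
\end{pro}
\begin{proof}
Assume that the $n$-th terms agree and that $\mathcal F_n$ is an $H$-subbimodule of $P$; this
is clear for $n=0$. Then $\mathcal F_n\ot P+P\ot H$ is an $(H\ot H)$-subbimodule of $P\ot P$,
so it is stable under conjugation by $J^{\pm1}$. Its inverse images under $\Delta$ and
$\Delta^J$ therefore coincide, and they form an $H$-subbimodule. This proves the first
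statement. The others follow because $J$ has filtration degree zero.
\end{proof}

\subsection{Twists and cocycle deformations}
\begin{pro}\label{proCocycle}
Let $\sigma$ be a Hopf $2$-cocycle on $P$ with $\sigma|_{H\ot H}=\epsilon\ot\epsilon$, so
that $H$ is also a Hopf subalgebra of $P_\sigma$. Then $(P_\sigma)^J$ is a cocycle
deformation of $P^J$.
\end{pro}
\begin{proof}
Let $C={}_\sigma P$, with coactions $\delta:C\to P_\sigma\ot C$ and $\rho:C\to C\ot P$. It
contains $H$ as a subalgebra, on which both coactions restrict to $\Delta$. So $J$ can be
viewed in $P_\sigma\ot C$ and in $C\ot P$, and we obtain algebra maps
\[
\delta^J=J\delta(-)J^{-1},\qquad \rho^J=J\rho(-)J^{-1}.
\]
They are counital. Let $J^{(3)}\in H^{\ot3}$ be the common value in \eqref{eqTwist}. Each side
of
\begin{gather*}
(\rho^J\ot\id)\rho^J=(\id\ot\Delta^J)\rho^J,\qquad
(\Delta^J\ot\id)\delta^J=(\id\ot\delta^J)\delta^J,\\
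(\delta^J\ot\id)\rho^J=(\id\ot\rho^J)\delta^J
\end{gather*}
is the conjugate by $J^{(3)}$ of its untwisted version. Hence these identities hold, and $C$
is a $((P_\sigma)^J,P^J)$-bicomodule algebra.

The right Galois map $c\ot c'\mapsto(c\ot1)\rho^J(c')$ has image $MJ^{-1}$, where $M$ is the
span of $(C\ot1)J\rho(C)$. Since $H^J$ is a Hopf algebra,
\[
M\supseteq(H\ot1)J\Delta(H)=(H\ot1)\Delta^J(H)J=H\ot H\ni1\ot1.
\]
Also $M$ is stable under left multiplication by $C\ot1$ and right multiplication by
$\rho(C)$. Thus $M\supseteq(C\ot1)\rho(C)=C\ot P$.

Likewise the left Galois map has image $JM'$, where $M'=\delta(C)J^{-1}(1\ot C)$. This space
contains $J^{-1}\Delta^J(H)(1\ot H)=H\ot H$, hence also
$\delta(C)(1\ot C)=P_\sigma\ot C$. Both Galois maps are surjective, and so bijective by
dimension. Therefore $C$ is a $((P_\sigma)^J,P^J)$-biGalois object.
\end{proof}

\subsection{Twists fixed by all automorphisms}
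Now let $H=\BN(V)\sharp\K\Gamma$ be finite-dimensional, with $\Gamma$ abelian and with its
usual grading. Write $J_n$ for the component of degree $n$ of $J\in H\ot H$. The symbol $O(n)$
stands for a sum of terms of degree at least $n$, or for a map that raises degrees by at least
$n$.

\begin{pro}\label{proFixed}
For each twist $J'=1\ot1+O(1)$ of $H$ there is a twist $J$ such that $H^J\cong H^{J'}$ and
$\psi(J)=J$ for every Hopf automorphism $\psi$ of $H^J$.
\end{pro}
\begin{proof}
Let $\mathcal U$ be the set of pairs $(\phi,F)$ in which $F=1\ot1+O(1)$ is a twist and
$\phi=\id+O(1)$ is a Hopf isomorphism $H\to H^F$. For such a pair and any twist $J$ of $H$,
the element $\phi(J)F$ is a twist and $\phi:H^J\to H^{\phi(J)F}$ is an isomorphism. In
particular $\mathcal U$ is closed under the product
$(\phi,F)(\phi',F')=(\phi\phi',\phi(F')F)$. Let $\mathcal U_n$ consist of the pairs with
$F=1\ot1+O(n)$.

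\emph{Step 1. If $(\phi,F)\in\mathcal U_n$, then $\phi=\id+O(n)$.}
Suppose that $\phi=\id+d+O(m+1)$ with $d$ homogeneous of degree $m$ and $1\leq m<n$. Comparing
terms that raise the degree by $m$ shows that $d$ is a derivation and that
$\Delta d=(d\ot\id+\id\ot d)\Delta$. For $g\in\Gamma$ the element $g^{-1}d(g)$ is primitive,
so $d(g)=0$. For $x\in V$ of type $(g,\chi)$, the element $d(x)$ is then skew-primitive of
degree $m+1\geq2$, so $d(x)=0$. Thus $d=0$, which proves the claim. Consequently
\begin{equation}\label{eqShift}
\phi(J)F=J+F_n+O(n+1)\qquad\text{for }(\phi,F)\in\mathcal U_n\text{ and }J=1\ot1+O(1).
\end{equation}

\emph{Step 2. Choice of $J$.}
Let $\mathbf G$ be the group of graded Hopf automorphisms of $H$. The automorphisms of $V$ in
$\GYD$ form a subgroup of finite index, which is a product of general linear groups. So
$\mathbf G$ acts completely reducibly on $H\ot H$. The set
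$D_n=\{F_n\mid(\phi,F)\in\mathcal U_n\}$ is $\mathbf G$-stable, contains $0$, and is closed
under addition by \eqref{eqShift}. Rescaling $V$ by $t\in\K^\times$ multiplies $F_n$ by $t^n$,
so $D_n$ is a linear subspace. Choose a $\mathbf G$-stable complement $E_n$ of $D_n$ in the
degree $n$ part of $H\ot H$. Starting from $J'$ and applying \eqref{eqShift} for
$n=1,2,\dots$, we reach after finitely many steps a twist $J=1\ot1+O(1)$ with
$H^J\cong H^{J'}$ and $J_n\in E_n$ for all $n\geq1$.

\emph{Step 3. Automorphisms.}
Let $\psi$ be a Hopf automorphism of $H^J$. The $n$-th power of the Jacobson radical of $H$ is
the sum of the components of degree at least $n$. So $\psi=\gamma+O(1)$ for a graded algebra
automorphism $\gamma$, and $\gamma\in\mathbf G$ because $\Delta^J=\Delta+O(1)$. Put
$I=\gamma(J)$, $\phi=\psi\gamma^{-1}$ and $F=\phi(I)^{-1}J$. Since $\phi:H^I\to H^J$ is an
isomorphism, $(\phi,F)\in\mathcal U$. If $(\phi,F)\in\mathcal U_n$, then \eqref{eqShift} gives
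$F_n=J_n-\gamma(J_n)\in D_n\cap E_n=0$. By induction $F=1\ot1$, and Step 1 gives $\phi=\id$.
Hence $\psi=\gamma$ and $\psi(J)=I=J$.
\end{proof}

\section{Hopf algebras over $L$}\label{secL}
We first present $L$ as a twist, and then compare a pointed Hopf algebra with its graded
version relative to a Hopf subalgebra.

\begin{lem}\label{lemL}
Let $L$ be a finite-dimensional basic Hopf algebra with abelian group of characters. Then
$L\cong H^J$, where $H=\BN(V)\sharp\K\Gamma$ with $\Gamma$ abelian, and $J$ is fixed by all
Hopf automorphisms of $H^J$.
\end{lem}
\begin{proof}
The dual $L^*$ is pointed with abelian group $G$, so it is a cocycle deformation of
$\gr(L^*)$ by Theorem \ref{thmPointed}. Thus $L\cong Q^F$ for a twist $F$ of
$Q=(\gr(L^*))^*$, and $Q$ is the bosonization of a Nichols algebra over $\Gamma=\widehat G$.
The degree zero part $F_0$ is a twist of $\K\Gamma$. The Hopf algebra $H=Q^{F_0}$ is graded,
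is generated in degrees $0$ and $1$, and has degree zero part $\K\Gamma$. By Proposition
\ref{proFilt} it is coradically graded. Hence $H=\BN(V)\sharp\K\Gamma$ for some $V$. Now
$L\cong H^{J'}$ with $J'=FF_0^{-1}=1\ot1+O(1)$, and Proposition \ref{proFixed} applies.
\end{proof}

\begin{lem}\label{lemGr}
Let $H=\BN(V)\sharp\K\Gamma$, $W=V\oplus U$ and $\lambda\in\cR_V(W)$. Then
$\gr_H\fu(\lambda)\cong\fu(0)$ by an isomorphism that is the identity on $H$.
\end{lem}
\begin{proof}
The graded Hopf algebra $P'=\gr_H\fu(\lambda)$ has degree zero part $H$, so it is pointed with
group $\Gamma$. Since $U\subseteq\mathcal F_1$ and $U\cap H=0$, the space $U$ embeds in the
degree one part of $P'$, with the same types. Thus $W\subseteq W(P')$, and equality holds
because $\dim P'=|\Gamma|\dim\BN(W)$. By Lemma \ref{lemParam}, $P'=\fu(\lambda')$ with
$\lambda'\in\cR_V(W)$. If $\lambda'\neq0$, then some $r\in\G$ outside $T(V)$ equals
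$\lambda'_r(1-g_r)\neq0$ in $P'$. This is impossible, since $r$ has positive degree in $P'$.
\end{proof}

\begin{lem}\label{lemRel}
Let $P$ be a finite-dimensional pointed Hopf algebra with abelian group, and let
$H\supseteq P_0$ be a Hopf subalgebra. Then there are a Hopf $2$-cocycle $\sigma$ on $\gr_HP$
with $\sigma|_{H\ot H}=\epsilon\ot\epsilon$ and an isomorphism $P\cong(\gr_HP)_\sigma$ that is
the identity on $H$.
\end{lem}
\begin{proof}
By Theorem \ref{thmPointed} we may assume that $P=Q_\tau$ with $Q=\BN(W)\sharp\K\Gamma$. The
subcoalgebra $H$ is closed under the product of $Q=P_{\tau^{-1}}$, so it is a Hopf subalgebra
$H'$ of $Q$. By the same theorem, $H'$ is generated by $\Gamma$ and the subobject $V'=W(H')$
of $W$. Choose a complement $U'$ of $V'$ in $\GYD$. Grade $Q=\bigoplus_nQ^n$ by giving $U'$
degree one and $\Gamma$, $V'$ degree zero. Then $Q^0=H'$, and the projection $\pi:Q\to Q^0$ is
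a Hopf algebra map.

As $Q$ is coradically graded for its usual grading, $Q^*$ is generated by its components of
usual degrees $0$ and $1$. These lie in $(Q^0)^*\oplus(Q^1)^*$. It follows that
$(H^\perp)^{n+1}=\bigoplus_{i>n}(Q^i)^*$, that is, $\mathcal F_n=\bigoplus_{i\leq n}Q^i$.

For $x\in Q^m$ and $y\in Q^n$, the component in $Q^{m+n}$ of their product in $P$ is
\[
\tau(\pi x_{(1)},\pi y_{(1)})\,x_{(2)}y_{(2)}\,\tau^{-1}(\pi x_{(3)},\pi y_{(3)}).
\]
Therefore $\gr_HP=Q_{\tau_0}$ with $\tau_0=\tau(\pi\ot\pi)$. The cocycle
$\sigma=\tau*\tau_0^{-1}$ on $Q_{\tau_0}$ is trivial on $H\ot H$, and
$(Q_{\tau_0})_\sigma=Q_\tau=P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
The presentation $L=H^J$ exists by Lemma \ref{lemL}.

(1) Let $A$ be finite-dimensional with $A_{[0]}=L$, and put $P=A^{J^{-1}}$. Then $H$ is a Hopf
subalgebra of $P$, and $P_0\subseteq H$ by Proposition \ref{proFilt}. So $P$ is pointed with
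group $\Gamma$. Since $\GYD$ is semisimple, $W(P)=V\oplus U$ for some $U$. By Lemma
\ref{lemParam}, $P\cong\fu(\lambda)$ with $\lambda\in\cR_V(V\oplus U)$, by an isomorphism that
is the identity on $H$. Hence $A\cong\fA(U,\lambda)$.

Conversely, for $\lambda\in\cR_V(V\oplus U)$ the Hopf algebra $\fu(\lambda)$ contains $H$, and
$H$ contains its coradical. By Proposition \ref{proFilt}, the coradical of $\fA(U,\lambda)$
lies in $L$. It therefore equals $L_0$, which generates $L$.

(2) An isomorphism $f:\fA(U,\lambda)\to\fA(U',\lambda')$ restricts to an automorphism of the
Hopf coradical $L$, so $f(J)=J$. For an algebra map with $f(J)=J$, the identities
$(f\ot f)\Delta^J=\Delta^Jf$ and $(f\ot f)\Delta=\Delta f$ are equivalent. This proves the
first assertion. Such an $f$ preserves $\Gamma$ and $V=W(H)$, and maps $W(\fu(\lambda))$ onto
$W(\fu(\lambda'))$, which proves the second.

(3) By Proposition \ref{proFilt} and Lemma \ref{lemGr},
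$\gr\fA(U,\lambda)=(\gr_H\fu(\lambda))^J\cong\fA(U,0)$. As an algebra $\fA(U,\lambda)$ is
$\fu(\lambda)$, which is basic for $\lambda=0$. Suppose that it is basic. Every character
kills every $x_i$, since $\chi_i\neq\epsilon$. So the $x_i$ lie in the Jacobson radical, and
every $r\in\G$ is nilpotent in $\fu(\lambda)$. As $\K\Gamma$ has no non-zero nilpotent
elements, Lemma \ref{lemParam}(3) gives $\lambda=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
By Theorem \ref{thmA} we may write $A=P^J$ and $A_{[0]}=H^J$, where $P$ is pointed with
abelian group and $P_0\subseteq H$. By Lemma \ref{lemRel}, $A\cong((\gr_HP)_\sigma)^J$ with
$\sigma$ trivial on $H\ot H$. By Proposition \ref{proCocycle} this is a cocycle deformation of
$(\gr_HP)^J$, which is $\gr A$ by Proposition \ref{proFilt}.
\end{proof}

\begin{rmk}
The invariance of $J$ was used only for part (2) of Theorem \ref{thmA}. If the group $G$ of
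characters of $L$ is not abelian, the method gives a reduction but no classification. Assume,
as in \cite{AA}, that $L^*$ is a cocycle deformation of $\gr(L^*)$. Then $L=H^J$, where
$H=(\gr(L^*))^*$ has coradical $\K^G$. By Proposition \ref{proFilt}, the finite-dimensional
Hopf algebras over $L$ are the twists by $J$ of those with coradical $\K^G$ that contain $H$.
\end{rmk}

\section{Hopf algebras over $\cK$}\label{secK}
Following \cite{X}, $\cK$ is generated by $a,b$ with $a^4=1$, $b^2=0$, $ba=\xi ab$ and
\[
\Delta(a)=a\ot a+\xi^{-1}b\ot ba^2,\qquad \Delta(b)=b\ot a^3+a\ot b.
\]
Its dual is generated by a group-like $g$ of order $4$ and an element $x$ with $gx=-xg$,
$x^2=1-g^2$ and $\Delta(x)=x\ot1+g\ot x$.

Let $\Gamma=\langle a\rangle\cong\Z_4$, $h=a^2$, $V=W_{2,3}=\K e$ and $H=\BN(V)\sharp\K\Gamma$.
Thus $e^2=0$, $ae=\xi^{-1}ea$ and $\Delta(e)=e\ot1+h\ot e$.

\begin{lem}\label{lemK}
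The element $J=1\ot1+\frac12\xi^{-1}eh\ot e$ is a twist of $H$, and $H^J=\cK$ with $e=ba$. The
only Hopf automorphisms of $\cK$ are the identity and conjugation by $h$. Both fix $a$ and $J$.
\end{lem}
\begin{proof}
Both sides of \eqref{eqTwist} equal
$1\ot1\ot1+\frac12\xi^{-1}(eh\ot e\ot1+eh\ot h\ot e+1\ot eh\ot e)$. Further,
$\Delta^J(e)=\Delta(e)$ and $\Delta^J(a)=a\ot a+\xi^{-1}ea^3\ot ea$, which are the coproducts
of $ba$ and $a$ in $\cK$. An automorphism of $\cK^*$ preserves $W(\cK^*)=\K x$, so it fixes
$g$ and sends $x$ to $\pm x$. Hence $\cK$ has at most two automorphisms. Conjugation by $h$ is
one, and it sends $e$ to $-e$.
\end{proof}

\subsection{The infinitesimal braidings}
The next lemma is the diagonal counterpart of \cite[Theorem A]{X}.

\begin{lem}\label{lemU}
$\dim\BN(V\oplus U)<\infty$ if and only if $U$ occurs in the table of Theorem \ref{thmC}.
\end{lem}
\begin{proof}
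In the Dynkin diagram, $W_{s,t}$ has label $\xi^{st}$ and its edge to $W_{s',t'}$ has label
$\xi^{st'+s't}$. No vertex can have label $1$. With $\zeta=\pm\xi$, the following full
subdiagrams are also excluded \cite{H06,H09}.
\begin{enumerate}
\item[(i)] Vertices $\zeta$ and $-1$ joined by an edge $\zeta$. Reflection at the second
vertex produces a label $1$.
\item[(ii)] A chain of three vertices $-1$ with both edges $\zeta$. Reflection at an end
produces (i).
\item[(iii)] A vertex $\zeta^{-1}$ joined by edges $\zeta$ to three pairwise non-adjacent
vertices $-1$. Reflection at an end produces (ii).
\item[(iv)] Two vertices $\zeta$ joined by an edge $-1$. This is of affine Cartan type.
\item[(v)] A triangle whose edge labels have product different from $1$, or a square without
diagonals. Neither occurs in the list of \cite{H09}.
\end{enumerate}
Let $j$ be odd. The summand $W_{j,1}$ forms (i) with $V$. So only $W_{2,1}$, $W_{2,3}$,
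$W_{j,2}$ and $W_{j,3}$ can occur in $U$.

Suppose that $W_{j,2}$ occurs. Then (ii) excludes $W_{2,3}$, a second $W_{j,2}$, and two
copies of $W_{2,1}$. Next, (i) excludes $W_{-j,3}$, while (v) excludes $W_{j,3}$ and
$W_{-j,2}\oplus W_{2,1}$. This leaves the last three rows.

Suppose that $W_{j,3}$ occurs, so that $W_{\pm1,2}$ do not. Then (i) excludes $W_{2,1}$, (iv)
a second $W_{j,3}$, (iii) two copies of $W_{2,3}$, and (v) excludes
$W_{-j,3}\oplus W_{2,3}$. This leaves the second and third rows.

In the first row $\BN(V\oplus U)$ is an exterior algebra. In the other rows the diagram is of
super type $A$ at a fourth root of unity, and the Nichols algebra has dimension $16$ in rank
two and $256$ in rank three \cite{H09,An}.
\end{proof}

\subsection{The liftings}
\begin{lem}\label{lemRigid}
For $U$ in the first three rows, $\cR(V\oplus U)=0$.
\end{lem}
\begin{proof}
It suffices to see that $g_r=1$ for all $r\in\G$. In the first row the relations are quadratic
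in generators of degree $h$. In the next two rows let $u_j$ span $W_{j,3}$, and let $e'$ span
the summand $W_{2,3}$ of $U$. By \cite{An}, every relation is the fourth power of a root vector
or one of
\[
e^2,\quad e'^2,\quad [e,e']_c,\quad (\ad_cu_j)^2e,\quad (\ad_cu_j)^2e',\quad [u_1,u_3]_c,
\quad [[u_1,[e,u_3]_c]_c,e]_c .
\]
All of these have degree $1\in\Gamma$.
\end{proof}

Let $v_j$ span $W_{j,2}$ and let $z$ span $W_{2,1}$, so that
\[
av_j=-v_ja,\quad az=\xi za,\quad \Delta(v_j)=v_j\ot1+a^j\ot v_j,\quad
\Delta(z)=z\ot1+h\ot z.
\]
Put $p_j=ev_j-v_je$ and $p'_j=zv_j-v_jz$.

\begin{defi}\label{defP}
Let $j\in\{1,3\}$ and $\mu,\nu,\mu_1,\mu_3\in\K$. For $U$ in the last three rows we define
quotients of $T(V\oplus U)\sharp\K\Gamma$ as follows. The algebra $P_j(\mu)$ has the relations
\begin{equation}\label{eqP1}
e^2=0,\qquad v_j^2=\mu(1-h),\qquad p_j^4=0.
\end{equation}
The algebra $P_j(\mu,\nu)$ has the relations \eqref{eqP1} and
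\begin{gather}
z^2=0,\qquad ez+ze=0,\qquad (p'_j)^4=0,\label{eqP2}\\
p_jp'_j-\xi^jp'_jp_j+2(1+\xi^j)\mu\,ezh=\nu(1-h).\label{eqP3}
\end{gather}
The algebra $P_{1,3}(\mu_1,\mu_3)$ has the relations \eqref{eqP1} with $\mu=\mu_j$ for
$j=1,3$, and
\begin{equation}\label{eqP4}
v_1v_3+v_3v_1=0,\qquad p_1p_3+\xi p_3p_1=0.
\end{equation}
\end{defi}

\begin{lem}\label{lemCoprod}
The elements $e^2$, $z^2$, $ez+ze$ and $v_1v_3+v_3v_1$ are primitive, and $v_j^2$ has type
$(h,\epsilon)$. Modulo the quadratic relations of Definition \ref{defP}, the elements $p_j^4$,
$(p'_j)^4$ and $p_1p_3+\xi p_3p_1$ are primitive, and the left side of \eqref{eqP3} has type
$(h,\epsilon)$.
\end{lem}
\begin{proof}
The first sentence is immediate. Drop the index $j$ and put $g=a^j$, $q=\xi^j$. Then
$ge=-qeg$, $gp=qpg$, $hp=-ph$, and
\[
ep+pe=0,\quad pv+vp=-2\mu\,eh,\quad \Delta(p)=p\ot1+(1+q)eg\ot v+gh\ot p.
\]
The same formulas hold with $(e,p,q)$ replaced by $(z,p',-q)$.

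Write $\Delta(p)=X+Y+Z$ for the three terms above. Then $(Y+Z)X=-qX(Y+Z)$, so
$\Delta(p)^4=X^4+(Y+Z)^4$ by the quantum binomial formula. A word in $Y,Z$ that contains $Y$
twice is zero, since $e^2=0$. Moreover
\[
ZY=-qYZ+D,\qquad ZD=qDZ,\qquad\text{where }D=-2q(1+q)\mu\,e\ot eh.
\]
Hence $Z^2Y=-YZ^2$, and so $\sum_{i=0}^3Z^iYZ^{3-i}=0$. Thus
$\Delta(p^4)=X^4+Z^4=p^4\ot1+1\ot p^4$. The same argument applies to $p'$.

Let $w=pp'-qp'p$. Multiplying out gives
\begin{align*}
\Delta(w)-w\ot1-h\ot w={}&(1-q)(pz+zp+ep'+p'e)g\ot v\\
&+(1+q)\bigl(2ezh\ot v^2+e\ot(p'v+vp')-z\ot(pv+vp)\bigr).
\end{align*}
Here $pz+zp+ep'+p'e=(ez+ze)v-v(ez+ze)=0$. So the right side is $2(1+q)\mu\,\Omega$, where
\[
\Omega=ezh\ot(1-h)-e\ot zh+z\ot eh.
\]
On the other hand, $\Delta(ezh)-ezh\ot1-h\ot ezh=-\Omega$. Since $w$ and $ezh$ commute with
$a$, the element $w+2(1+q)\mu\,ezh$ has type $(h,\epsilon)$.

Finally, let $w'=p_1p_3+\xi p_3p_1$. Using $e^2=0$ and $ep_j=-p_je$, we find
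\[
\Delta(w')-w'\ot1-1\ot w'=(1+\xi)eh\ot(v_1p_3+p_1v_3+v_3p_1+p_3v_1).
\]
The last factor is the commutator of $e$ with $v_1v_3+v_3v_1=0$.
\end{proof}

\begin{pro}\label{proP}
Let $U$ be in one of the last three rows and put $W=V\oplus U$. The finite-dimensional pointed
Hopf algebras $P\supseteq H$ with group $\Gamma$ and $W(P)=W$ are exactly those of
Definition \ref{defP}, with arbitrary parameters.
\end{pro}
\begin{proof}
Let $P'$ be one of the algebras in Definition \ref{defP}. It is a Hopf algebra by Lemma
\ref{lemCoprod}. In rank three, take $(x_1,x_2,x_3)$ to be $(e,v_j,z)$ or $(v_1,e,v_3)$. By
\cite{An}, the defining relations of $\BN(W)$ are
\[
x_1^2,\quad x_2^2,\quad x_3^2,\quad [x_1,x_3]_c,\quad [x_1,x_2]_c^4,\quad [x_2,x_3]_c^4,
\quad [[x_1,[x_2,x_3]_c]_c,x_2]_c.
\]
In rank two, omit those involving $x_3$. Modulo the homogeneous quadratic relations in this
list, the last three equal $p_j^4$, $(p'_j)^4$, $w$ in the first case, and $p_1^4$, $p_3^4$,
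$w'$ in the second. So the top-degree parts of the relations of $P'$ define $\BN(W)$, and
$\dim P'\leq4\dim\BN(W)$.

If $P$ is as in the statement, Lemma \ref{lemCoprod} and Theorem \ref{thmPointed} show that
the relations of some $P'$ hold in $P$. Then $P'\cong P$ by dimension.

Conversely, it suffices to show that the skew-primitive generators are non-zero in $P'$.
Indeed, $a$ then has order $4$, and the generators have distinct types with non-trivial
characters. So $W\subseteq W(P')$, and the bound on $\dim P'$ forces equality. We exhibit
representations.

On a space with basis $n_1,n_2,n_3$, and with $n_0=n_4=0$, define
\[
\alpha n_i=\xi^in_i,\qquad En_i=n_{i+1},\qquad
Fn_1=0,\quad Fn_2=2\xi^j\nu\,n_1,\quad Fn_3=2\nu\,n_2.
\]
Then $EF-\xi^jFE=\nu(1-\alpha^2)$ and $E^3=F^3=0$. Let $a,e,z,v_j$ act, in this order, by
\[
\begin{pmatrix}\alpha&0\\0&-\alpha\end{pmatrix},\qquad
\begin{pmatrix}0&E\\0&0\end{pmatrix},\qquad
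\begin{pmatrix}0&F\\0&0\end{pmatrix},\qquad
\begin{pmatrix}0&\mu(1-\alpha^2)\\1&0\end{pmatrix}.
\]
Then $ez$ and $ze$ act by zero, while $p_j$ and $p'_j$ act by $\operatorname{diag}(E,-E)$ and
$\operatorname{diag}(F,-F)$. So \eqref{eqP1}--\eqref{eqP3} hold. This shows that $e,v_j\neq0$
in $P_j(\mu)$ and $P_j(\mu,\nu)$, and that $z\neq0$ if $\nu\neq0$. For $\nu=0$, use in
addition $E=0$ and $Fn_i=n_{i-1}$.

For $P_{1,3}(\mu_1,\mu_3)$, let $C$ be the Clifford algebra on anticommuting generators
$c_1,c_3$ with $c_j^2=2\mu_j$. On $C\oplus\K n$, let $v_j$ multiply $C$ on the left by $c_j$
and kill $n$. Let $a$ fix $n$ and act on $C$ by $\xi^{-1}$ times the parity. Let $en=1_C$ and
$eC=0$. All products $p_ip_j$ act by zero, so \eqref{eqP1} and \eqref{eqP4} hold, and
$e,v_1,v_3$ act non-trivially.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
By Theorem \ref{thmA}(1), Lemmas \ref{lemK}--\ref{lemRigid} and Proposition \ref{proP}, the
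Hopf algebras over $\cK$ are the $P^J$ in the table, with parameters in $\K$. By Theorem
\ref{thmA}(2) and Lemma \ref{lemK}, an isomorphism between two of them is an isomorphism of
the pointed Hopf algebras that fixes $a$ and sends $e$ to $\pm e$. After composing with
conjugation by $h$, it fixes $e$. It preserves types, so $U$ is an invariant.

In the last three rows the generators have distinct types, so the isomorphism rescales them.
Conversely, every rescaling of $U$ gives an isomorphism onto another member of the same family.
Multiplying $v_j$ by $t_j$ and $z$ by $t$ changes the parameters by
\[
\mu\mapsto t_j^2\mu,\qquad(\mu,\nu)\mapsto(t_j^2\mu,\,t_j^2t\,\nu),\qquad
(\mu_1,\mu_3)\mapsto(t_1^2\mu_1,\,t_3^2\mu_3).
\]
Each orbit contains exactly one point with coordinates in $\{0,1\}$.
\end{proof}

\begin{rmk}\label{rmkX}
In $P_j(\mu,\nu)^J$, the generators used in \cite[Definition 4.4]{X} are $a$, $b=ea^3$, $z$,
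$x=-p_j$ and $y=v_j+\frac12\xi p_je$. The parameters used there are $\mu_0=2\xi\mu$ and
$\nu_0=\xi^j\nu$. The role of the relation left undetermined in \cite{X} is played by
\[
(zv_j-v_jz)^4=0,\qquad v_j=y+\tfrac12\xi\,xba.
\]
The commutator of \eqref{eqP3} with $e$ is the cubic relation
$N:=zx^2+(1-\xi^j)xzx-\xi^jx^2z=2\nu_0ba^3$ of \cite{X}, so $Ne=0$. Substituting for $x$ and
$y$ then gives
\begin{align*}
\xi^jxyz-\xi^jxzy+yzx+zxy&=\xi^jw+2\mu\,zeh-\tfrac12\xi Ne\\
&=\nu_0(1-a^2)+\xi^{j-1}\mu_0\,zba^3.
\end{align*}
The last term is absent from the January 2018 version of \cite{X}, and it is needed when
$\mu_0\neq0$.
\end{rmk}

The liftings in \cite{GG,X} are found among the quotients of $T(Z)\sharp L$, where $Z$ is the
degree one part of the diagram. Theorem \ref{thmA} also produces liftings that are not of this
form.

\begin{exa}
Let $L=\cK\ot\K\langle c\rangle$ with $c$ a group-like of order two, so that
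$\Gamma=\langle a\rangle\times\langle c\rangle$. Let $U=\K u$ have degree $hc$, with
$au=\xi ua$ and $cu=uc$. Then $\BN(V\oplus U)$ is an exterior algebra, and its relation
$eu+ue$ has degree $c$ and trivial character. By Theorem \ref{thmA}(1), the relations
\[
e^2=u^2=0,\qquad eu+ue=1-c
\]
define, after twisting by $J$, a Hopf algebra $A$ of dimension $32$ over $L$, with $\dim Z=1$.
In $T(Z)\sharp L$ the generator of $Z$ normalizes $L$ through an algebra automorphism, so the
radical of $L$ generates a nilpotent ideal. In $A$, the ideal generated by the radical element
$e$ contains $1-c$, which is not nilpotent. Hence no surjective algebra map
$T(Z)\sharp L\to A$ restricts to the identity on $L$.
\end{exa}

\end{document}
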